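\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsu}{\mathfrak{su}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}

\title[Unipotent bundles without irrational pencils]
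{Unipotent bundles and flat connections on the trivial bundle over surfaces without irrational pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth projective surfaces which map onto no curve of genus at least two, although the Lie algebra of Nori's unipotent fundamental group contains a free Lie algebra on two generators. We determine this Lie algebra by generators and relations.

Over one such surface, the trivial bundle of every even rank $N\ge4$ has flat holomorphic connections with Zariski dense monodromy in $\SL_N(\C)$, and the trivial representation deforms to dense representations in $\SU(N)$. These local systems cannot be assembled by tensor operations from pull-backs from curves, even after a ramified covering. There are local systems of the same kind in dimensions three and four.
\end{abstract}

\maketitle

\section{Introduction}

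Let $X$ be a compact K\"ahler manifold. Simpson's correspondence \cite{si} attaches a Higgs bundle $(E,\theta)$ to every flat bundle on $X$. Two classes of unipotent flat bundles stand out: those with $E$ trivial and those with $\theta=0$. Both can be read off from the Hodge filtration $F$ of $\C\pi_1(X,x)/J^{s+1}$, where $J$ is the augmentation ideal. Put $I=\sum_{k=1}^sJ^k\cap F^{1-k}$.

\begin{thm}[Hain \cite{hain}, Lekaus {\cite[Section 6]{le}}]\label{HL}
Let $\rho$ be a representation of $\pi_1(X,x)$ which kills $J^{s+1}$.
\begin{enumerate}
\item $\rho$ kills $I$ if and only if $E$ is trivial, if and only if $\rho$ is the monodromy of $d+A$ for a strictly upper triangular matrix $A$ of holomorphic $1$-forms.
\item $\rho$ kills $\bar I$ if and only if $\theta=0$.
\end{enumerate}
\end{thm}

This recognizes the two classes, but leaves open how large they are and where their members come from. Both are governed by a graded Lie algebra $\fh(X)$. It is generated by $H^0(X,\Omega^1)^*$, with relations dual to the wedge product. Its representations are the flat holomorphic connections on trivial bundles. Up to complex conjugation, its completion is the Lie algebra of Nori's group $\pi^U(X,x)$, the Tannaka group of unipotent vector bundles \cite{nori}.

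For a torus $\fh(X)$ is abelian, and for a curve it is free. The obvious source of large examples is therefore an \emph{irrational pencil}, by which we mean a morphism onto a curve of genus at least two. In rank two, curves account for all non-rigid Zariski dense representations \cite{cs}. Without pencils, two-step nilpotent K\"ahler groups were found by Campana and by Carlson and Toledo \cite{ca,ct}. Relations among holomorphic $1$-forms which are not explained by pencils are studied in \cite{bt,sch,bnp,dr}. Such relations concern the degree two part of $\fh(X)$.

Our main result is that $\fh(X)$ can grow exponentially, as it does for a curve, when there is no pencil at all.

\begin{thm}\label{surface}
For every $r\ge2$ there is a smooth projective surface $X$ without irrational pencils, with $h^0(X,\Omega^1)=4r(r-1)$, which has the following properties.
\begin{enumerate}
\item If $r\ge3$, two elements of degree two in $\fh(X)$ generate a free Lie algebra.
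\item If $r=2$, then $\fh(X)\cong\bigoplus_{k\ge1}\fg_{k\bmod2}\,\varepsilon^k\subset\fsl_4(\C[\varepsilon])$. Here $\fsl_4=\fg_0\oplus\fg_1$ is the decomposition into diagonal and off-diagonal $2\times2$ blocks.
\end{enumerate}
The Lie algebra of $\pi^U(X,x)$ is isomorphic to the completion of $\fh(X)$.
\end{thm}

A presentation of $\fh(X)$ for every $r$ is given by Propositions \ref{irregularity} and \ref{cup}. Neither of the two classes of flat bundles stays confined to unipotent monodromy. For a dense Zariski open $X^\circ\subset X$, call a representation of $\pi_1(X,x)$ \emph{large on $X^\circ$} if it has infinite image on every smooth projective curve with a non-constant map to $X$ meeting $X^\circ$.

\begin{thm}\label{dense}
Let $n\in\{2,3,4\}$. There are a smooth projective $n$-fold $X$ and a dense open $X^\circ\subset X$ such that the following holds for all $N=nd$ with $d\ge2$.
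\begin{enumerate}
\item There is $A\in H^0(X,\Omega^1)\otimes\fsl_N$ with $A\wedge A=0$ such that, for all but countably many $\tau\in\C$, the monodromy of $d+\tau A$ is Zariski dense in $\SL_N(\C)$ and large on $X^\circ$.
\item There is an analytic arc of representations $\rho_\tau$ in $\SU(N)$, with $\rho_0$ trivial, all but countably many of which are dense and large on $X^\circ$. Being unitary, they have Higgs field zero.
\end{enumerate}
For $n=2$ one can take the surface of Theorem \ref{surface} with $r=3$.
\end{thm}

\begin{cor}\label{notcurves}
Let $X'\to X$ be a surjective morphism from a smooth projective variety. The pull-backs to $X'$ of these dense local systems do not lie in the Tannakian category generated by pull-backs from curves and by local systems with solvable monodromy.
\end{cor}

Non-rigid local systems which are not pulled back from curves were constructed by Simpson as higher direct images \cite{si2}; see also \cite{ar}. We follow this idea, in the form of the middle convolution of Katz and its versions for braid groups \cite{katz,long,har}. Unitarity and finiteness for these constructions are studied in \cite{ne1,ne2}. The additional point here is to convolve near a point of \emph{finite} monodromy. The family then passes through the trivial representation of a projective variety and stays on the trivial bundle. For connections on trivial bundles over curves see \cite{bdhhs}.

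Sections \ref{systems} and \ref{covers} collect standard material on connections on the trivial bundle and on cyclic covers of the line. Section \ref{illustration} writes down the smallest example. The general construction and the proof of Theorem \ref{dense} are in Section \ref{general}, and Theorem \ref{surface} is proved in Section \ref{forms}.

\section{Connections on the trivial bundle and unipotent bundles}\label{systems}

In this section $X$ is a smooth projective variety of dimension $n\ge2$.

\begin{defn}
A \emph{holomorphic system} is a square matrix $A$ of holomorphic $1$-forms on $X$ with $A\wedge A=0$.
\end{defn}

Holomorphic forms are closed, so these are the flat holomorphic connections $d+A$ on trivial bundles. A morphism between two such connections is holomorphic, hence a constant matrix. Put
\[
\fp=H^0(X,\Omega^1)^*,\qquad K=\ker\bigl(\Lambda^2H^0(X,\Omega^1)\to H^0(X,\Omega^2)\bigr).
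\]
Let $\fh(X)$ be the free Lie algebra on $\fp$ modulo $R=K^\perp\subset\Lambda^2\fp$. Holomorphic systems are the same as finite-dimensional representations of $\fh(X)$. A tangent vector defines an element of $\fp$, and $R$ is spanned by the $u\wedge v$ with $u,v$ tangent at a common point.

By Theorem \ref{HL}(1), the Tannaka group of the representations killing $I$ has the completion of $\fh(X)$ as its Lie algebra. Unipotent bundles are the unipotent Higgs bundles with $\theta=0$. So by Theorem \ref{HL}(2), $\pi^U(X,x)$ is the complex conjugate of this group.

\begin{lem}\label{arc}
Let $\rho_\tau:\pi_1(X,x)\to\SL_N(\C)$ depend analytically on $\tau$, where $\tau$ runs through $\C$ or a real interval. Suppose that $\rho_\tau(\gamma)=1+\tau\delta(\gamma)+O(\tau^2)$, and that the $\delta(\gamma)$ generate the complex Lie algebra $\fsl_N$. Then $\rho_\tau$ is Zariski dense for all but countably many $\tau$.
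\end{lem}

\begin{proof}
Regard the family as one representation $\rho$ over $\C((\tau))$, with Zariski closure $H$. Let $f$ be a polynomial vanishing on $H$. The coefficients of the Laurent series $f(\exp(k\log\rho(\gamma)))$ are polynomials in $k$ which vanish on $\Z$. Differentiating at $k=0$ shows that $\log\rho(\gamma)$ lies in the Lie algebra of $H$. As $\tau^{-1}\log\rho(\gamma)\equiv\delta(\gamma)$ modulo $\tau$, we get $H=\SL_N$.

Hence for linearly independent $f_1,\dots,f_m\in\C[\SL_N]$ there are $\gamma_1,\dots,\gamma_m$ such that $\det(f_a(\rho_\tau(\gamma_b)))$ is not identically zero. Apply this to the initial segments of a basis of $\C[\SL_N]$, and discard the zeros of these determinants.
\end{proof}

\begin{prop}\label{criterion}
Let $A$ be a holomorphic system whose values generate $\fsl_N$, and which is injective on every tangent space of a dense open $X^\circ$. Then assertions (1) and (2) of Theorem \ref{dense} hold in rank $N$.
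\end{prop}

\begin{proof}
Fix a K\"ahler form $\kappa$ and write $A=\sum\alpha_kA_k$ with $L^2$-orthonormal holomorphic forms $\alpha_k$.

(1) The periods of $A$ span the same space as the $A_k$, so Lemma \ref{arc} gives density. Suppose that $\tau\ne0$ and that the monodromy is finite on a curve $C$. On a finite cover of $C$ the connection is isomorphic to $d$, by a constant matrix. Thus $A|_C=0$, which is impossible if $C\to X$ is non-constant and meets $X^\circ$.

(2) The tuple $(A_k)$ is irreducible, so its orbit under conjugation is closed. Passing to a point of minimal norm, we may assume $\sum[A_k,A_k^*]=0$ \cite{kn}. The form $u=A-A^*$ is closed and $\fsu(N)$-valued. So is
\[
u\wedge u=-\sum_{k,l}\alpha_k\wedge\bar\alpha_l\,[A_k,A_l^*].
\]
This form has type $(1,1)$, and its class is primitive by our normalization. Moreover $\tr(u\wedge u\wedge u\wedge u)=0$, by the graded cyclicity of the trace. The trace form is definite on $\fsu(N)$, and $\int c\wedge c\wedge\kappa^{n-2}$ is definite on real primitive $(1,1)$-classes $c$. Hence $u\wedge u$ is exact.

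By Goldman and Millson \cite{gm}, the germ of $\Hom(\pi_1(X,x),\SU(N))$ at the trivial representation is analytically isomorphic to its tangent quadratic cone $\{u\in H^1(X,\fsu(N)):[u,u]=0\}$. So there is an analytic arc $\rho_\tau$ with $\delta(\gamma)=\int_\gamma u$. The complex span of these periods contains all $A_k$, and Lemma \ref{arc} applies. A Zariski dense subgroup of $\SU(N)$ is dense.

If $\delta(\gamma)\ne0$, the function
\[
\tr\bigl(\rho_\tau(\gamma)+\rho_\tau(\gamma)^{-1}\bigr)=2N+\tau^2\tr\delta(\gamma)^2+O(\tau^3)
\]
is not constant. So, outside a countable set of $\tau$, all these $\rho_\tau(\gamma)$ have infinite order. A curve with $A|_C\ne0$ carries a loop with $\delta(\gamma)\ne0$. This gives largeness.
\end{proof}

\section{Cyclic covers of the line and middle convolution}\label{covers}

We follow \cite{dm,mcm}. Let $2\le n\le4$, fix $p\ne q$ in $\C$, and put
\[
\mu=a_p=\tfrac16,\qquad a_q=\tfrac{5-n}6,\qquad P(t)=(t-p)(t-q).
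\]
Thus $n\mu+a_p+a_q=1$. For distinct $x_1,\dots,x_n\in\C\setminus\{p,q\}$, consider the smooth projective curve and the $1$-forms
\begin{equation}\label{curve}
y^6=(t-p)(t-q)^{5-n}\prod_{k=1}^n(t-x_k),\qquad e_j=\frac{y\,dt}{(t-x_j)P(t)}.
\end{equation}
The $e_j$ are holomorphic: their exponents at the branch points exceed $-1$, and they are $O(t^{-2})dt$ at infinity. They lie in an eigenspace $V\subset H^1$ of the covering group. The corresponding local system of rank one is ramified at $n+2$ points, so $\dim V=n$ and the $e_j$ are a basis.

As the $x_j$ vary, $V$ is a flat bundle with the Gauss--Manin connection $\nabla$. It descends to unordered configurations. Since $V$ consists of holomorphic forms, the flat Hermitian form $\|\eta\|^2=i\int\eta\wedge\bar\eta$ is positive definite. The monodromy also preserves a lattice over $\Z[\omega]$, where $\omega$ is a primitive cube root of unity. Therefore \emph{the monodromy of $V$ is finite}.

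\begin{lem}\label{GM}
Write $\nabla_k$ for the derivative along $x_k$. Then
\begin{align*}
\nabla_ke_j&=-\mu\,\frac{e_j-e_k}{x_j-x_k}\qquad(k\ne j),\\
\nabla_je_j&=\sum_{c=p,q}\frac{a_c+\mu-1}{x_j-c}\,e_j+\sum_{k\ne j}\frac{\mu}{x_j-x_k}\Bigl(e_j-\frac{P(x_k)}{P(x_j)}e_k\Bigr).
\end{align*}
\end{lem}

\begin{proof}
We differentiate at fixed $t$, using $\partial_ky=-\mu y/(t-x_k)$. The first formula follows by partial fractions. For the second, $\partial_je_j=(1-\mu)\,y\,dt/((t-x_j)^2P)$, and
\[
d\Bigl(\frac y{t-x_j}\Bigr)=\frac{y\,dt}{P(t)}\cdot\frac{P(t)}{t-x_j}\Bigl(\frac{\mu-1}{t-x_j}+\sum_{k\ne j}\frac\mu{t-x_k}+\sum_{c=p,q}\frac{a_c}{t-c}\Bigr).
\]
The rational function which multiplies $y\,dt/P$ has poles only at the $x_k$. It vanishes at infinity because $n\mu+a_p+a_q=1$. Writing it as the sum of its polar parts gives the formula.
\end{proof}

A substitution $t=(at'+b)/(ct'+d)$ identifies the curves for corresponding configurations, locally on the base, and gives
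\begin{equation}\label{moebius}
e_j=C\,(cx'_j+d)\prod_k(cx'_k+d)^{-\mu}\;e'_j ,
\end{equation}
with $C$ independent of $j$ and of the $x_k$. If $p$ or $q$ is sent to infinity, this still holds once the corresponding factors are omitted from \eqref{curve}.

In the space of unordered configurations, let $\sigma$ be a meridian of the locus $x_1=x_2$. For $c=p,q$, let $r_c$ be a meridian of $x_1=c$.

\begin{lem}\label{monodromy}
\begin{enumerate}
\item $\sigma$ and $r_p$ act on $V$ as complex reflections of order three. The conjugates of $r_p$ generate an irreducible group.
\item Let $n=2$. The commuting meridians at $\{x_1,x_2\}=\{p,q\}$ act, for a suitable basis and choice of $\omega$, by
\[
r_p=\diag(\omega,1),\qquad r_q=\diag(1,\omega^{-1}).
\]
The monodromy group is $T\times\langle\omega\rangle$, where $T\subset\SL_2$ is binary tetrahedral and $\omega$ is scalar. It is generated by the conjugates of $r_p$ and $r_q$, and it does not grow when $p$ and $q$ also vary.
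\item Let $n=2$ and $c\in\{p,q\}$. The loop $z_c$, which rotates two points close to $c$ once around $c$, acts by a scalar. The quotient $z_p/z_q$ is a cube root of unity.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Send $q$ to infinity and put $x_0=p$. By \eqref{moebius}, this twists $V$ by a character of order dividing six which is trivial on $\sigma$ and $r_p$. The curve becomes $y^6=\prod_{k=0}^n(t-x_k)$, and the whole braid group $B_{n+1}$ acts. This is the reduced Burau representation at a primitive sixth root of unity. It is irreducible, and the standard generators act as reflections of order three \cite{mcm}. As each generator acts like the inverse of its square, the pure braid group has the same image as $B_{n+1}$. The generators are conjugate and $r_p$ is the square of one of them. So this image is normally generated by $r_p$.

(2) By Lemma \ref{GM}, the connection is logarithmic near $(x_1,x_2)=(p,q)$. Its residues at this point are $\diag(-\frac23,0)$ and $\diag(0,-\frac13)$. This gives $r_p$ and $r_q$; note that $r_pr_q^{-1}=\omega$. The projective image of $B_3$ is a non-cyclic quotient of $\mathrm{PSL}_2(\Z/3)=A_4$, hence is $A_4$. The linear image therefore contains $-1$, and its determinants are cube roots of unity. Together with $\omega$ it generates $T\times\langle\omega\rangle$, which contains all sixth roots of unity. This is the monodromy group. Moving $p$ and $q$ can only add scalars, by \eqref{moebius}, and a scalar preserving the lattice is a sixth root of unity.

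(3) Send $c$ to $0$ and the other point to infinity. The factor in \eqref{moebius} is single-valued near $x_1=x_2=c$. The new forms are homogeneous of degree $2\mu+a_c-1$ in $(t,x_1,x_2)$. So $z_c$ multiplies all periods by $\exp 2\pi i(2\mu+a_c)$. Finally, $a_q-a_p=\frac13$.
\end{proof}

For a local system $\mathcal F$ with finite monodromy on a punctured line, write $H^1_{\rm par}(\mathcal F)=H^1(\PP^1,j_*\mathcal F)$. If $\mathcal F$ has no invariants and has local monodromies $g_c$, then
\begin{equation}\label{euler}
\dim H^1_{\rm par}(\mathcal F)=\sum_{c\in\PP^1}\operatorname{rank}(g_c-1)-2\operatorname{rank}\mathcal F .
\end{equation}
Let $\mathcal K_{\lambda,s}$ be the local system of rank one on $\C\setminus\{s\}$ with monodromy $\lambda$.

\begin{thm}[Katz {\cite[2.8, 2.9]{katz}}; see also \cite{dere}]\label{MC}
Let $\mathcal F$ be an irreducible local system on $\C\setminus S$, with $S$ finite. If it has rank one, assume that it is ramified at two or more points of $S$. For $\lambda\ne1$, the local system $s\mapsto H^1_{\rm par}(\mathcal F\otimes\mathcal K_{\lambda,s})$ on $\C\setminus S$ is irreducible.
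\end{thm}

\section{Illustration: The case of rank four}\label{illustration}

Take $n=2$ and two disjoint pairs $\{p_1,q_1\}$ and $\{p_2,q_2\}$, with polynomials $P_1$ and $P_2$. Let $F_i$ be the $2\times2$ matrix expressing the forms $e_1,e_2$ of the $i$-th pair in a flat frame. Its entries are algebraic functions of $x_1,x_2$. Put
\begin{gather*}
\alpha=F_2\diag\Bigl(\frac{dx_1}{P_1(x_1)},\frac{dx_2}{P_1(x_2)}\Bigr)F_1^{-1},\qquad
\beta=F_1\diag\Bigl(\frac{dx_1}{P_2(x_1)},\frac{dx_2}{P_2(x_2)}\Bigr)F_2^{-1},\\
A=\begin{pmatrix}0&\beta\\ \alpha&0\end{pmatrix}.
\end{gather*}
The entries live on a finite cover of $\operatorname{Sym}^2\PP^1=\PP^2$. In $\alpha\wedge\beta$ and $\beta\wedge\alpha$ the inner matrices cancel, and only the products $dx_j\wedge dx_j$ remain. So $A\wedge A=0$. On the other hand $A$ involves both $dx_1$ and $dx_2$, so it is not pulled back from a curve.

Three things have to be shown: the eight entries are closed, they have no poles on a smooth projective model, and they span all holomorphic $1$-forms. This is done in Lemma \ref{closed}, Lemma \ref{holomorphic} and Proposition \ref{irregularity}.

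\section{The general case}\label{general}

Let $2\le n\le4$ and $r\ge2$. Choose $r$ disjoint pairs $\{p_i,q_i\}\subset\C$, with union $S$. Let $U$ be the space of $n$ distinct ordered points in $\C\setminus S$. The $i$-th pair gives a polynomial $P_i$ and a flat bundle $V_i$ with frame $e_{i,1},\dots,e_{i,n}$. For $i\ne l$ define a $1$-form with values in $\Hom(V_i,V_l)$ by
\begin{equation}\label{Theta}
\Theta_{li}=\sum_{j=1}^n e_{l,j}\otimes e_{i,j}^*\,\frac{dx_j}{P_i(x_j)} .
\end{equation}
It is symmetric in the $x_j$, so it descends to $U/S_n$. Visibly,
\begin{equation}\label{relations}
\Theta_{ml}\wedge\Theta_{li}=0\qquad\text{for all } m\ne l\ne i .
\end{equation}

The next lemma is a case of the classical pairing between solutions of a Darboux system and of its adjoint; compare \cite{ts}.

\begin{lem}\label{closed}
The form $\Theta_{li}$ is $\nabla$-closed.
\end{lem}

\begin{proof}
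Write $P=P_i$, $e_j=e_{i,j}$, $f_j=e_{l,j}$ and $\Theta_{li}=\sum\Theta_j\,dx_j$. For $j\ne k$ we apply $\nabla_k\Theta_j-\nabla_j\Theta_k$ to $e_m$. If $m\ne j,k$, all terms vanish, since $\nabla_ke_m$ has no $e_j$-component and $\nabla_je_m$ has no $e_k$-component. For $m=j$, Lemma \ref{GM} gives
\[
\frac{\nabla_kf_j}{P(x_j)}-\Theta_j(\nabla_ke_j)+\Theta_k(\nabla_je_j)
=\frac{\mu\,\bigl(-(f_j-f_k)+f_j-f_k\bigr)}{(x_j-x_k)P(x_j)}=0 .
\]
The case $m=k$ is symmetric.
\end{proof}

Let $G$ be the finite image of $\pi_1(U/S_n)$ in $\PGL(\bigoplus V_i)$. Let $X^\circ\to U/S_n$ be the corresponding Galois cover, and let $X$ be a smooth projective compactification of $X^\circ$. On $X^\circ$ the flat bundle of algebras $\End(\bigoplus V_i)$ is trivial. Choose bases of the $V_i$ at a base point. The $\Theta_{li}$ then become $n\times n$ matrices of closed holomorphic $1$-forms on $X^\circ$ which satisfy \eqref{relations}.

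\begin{lem}\label{holomorphic}
The entries of $\Theta_{li}$ extend holomorphically to $X$.
\end{lem}

\begin{proof}
Let $\bar U$ be the fibre of $\bar M_{0,n+2r+1}\to\bar M_{0,2r+1}$ over the configuration $S\cup\{\infty\}$. It is a smooth projective compactification of $U$ with normal crossing boundary \cite{knu}. Along a boundary divisor, $s$ of the $x_j$ come together at a point $c$, where $c\in S\cup\{\infty\}$ or $s\ge2$. By \eqref{moebius}, a M\"obius transformation changes $\Theta_{li}$ only by a constant factor. So we may assume $c\ne\infty$.

Near a general point of the divisor there are coordinates $(\varepsilon,w)$ with the following properties. The colliding points are $x_j=c+\varepsilon u_j$. The point $c$, the $u_j$ and the remaining $x_k$ depend only on $w$. The $u_j$ are distinct, and they are non-zero if $c\in S$.

We estimate $\Theta_{li}(\partial_\varepsilon)$ in the flat metrics. Only the colliding $x_j$ contribute. Let $a=a_c$ if $c$ belongs to the $i$-th pair, and $a=0$ otherwise. Define $b$ in the same way for the $l$-th pair. Then $ab=0$, and $s\mu+a$ and $s\mu+b$ are at most $\frac56$.

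Let $\eta=\sum\eta_ke_{i,k}$. On a disc about $x_j$ of radius comparable to $|\varepsilon|$ we have $\eta=(t-x_j)^{\mu-1}h(t)\,dt$, with $h$ holomorphic and
\[
|h(x_j)|\asymp|\varepsilon|^{(s-1)\mu+a}\,|\eta_j|/|P_i(x_j)|.
\]
The mean value inequality gives $\|\eta\|\gtrsim|\varepsilon|^\mu|h(x_j)|$. Hence
\[
\|e_{i,j}^*\|/|P_i(x_j)|\lesssim|\varepsilon|^{-s\mu-a}.
\]
Next put $\nu=s\mu$ if $b=0$, and $\nu=s\mu+b-1<0$ if $b>0$. In the integral for $\|e_{l,j}\|^2$, the region $|t-c|\lesssim|\varepsilon|$ contributes $O(|\varepsilon|^{2\nu})$, by scaling. A dyadic annulus of radius $\varrho$ with $|\varepsilon|\lesssim\varrho\lesssim1$ contributes $O(\varrho^{2\nu})$. The rest is bounded. Thus $\|e_{l,j}\|\lesssim1+|\varepsilon|^\nu$, and
\[
\|\Theta_{li}(\partial_\varepsilon)\|\lesssim
\begin{cases}|\varepsilon|^{-s\mu-a}&\text{if } b=0,\\ |\varepsilon|^{b-1}&\text{if } b>0.\end{cases}
\]
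In both cases this is $O(|\varepsilon|^{-5/6})$.

On a local cover $\varepsilon=v^e$ which trivializes the bundles, write an entry as $g\,dv+\sum g_k\,dw_k$. The estimate gives $g=o(|v|^{-1})$, so $g$ is holomorphic. By closedness $\partial_vg_k=\partial_{w_k}g$. Hence the Laurent series of $g_k$ in $v$ has no negative terms either.

Let $Y$ be the normalization of $\bar U$ in a finite cover of $U$ which dominates $X^\circ$. Locally $Y$ is a finite quotient of a smooth Kummer cover of $\bar U$. On that cover the entry is holomorphic in codimension one, hence everywhere, and it has an invariant primitive. So the entry is locally the differential of a holomorphic function on $Y$, and it is holomorphic on a resolution of $Y$. Taking the trace shows that it is holomorphic on $X$.
\end{proof}

\begin{lem}\label{independent}
The $n^2r(r-1)$ entries of the $\Theta_{li}$ are linearly independent.
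\end{lem}

\begin{proof}
The conjugates of $r_{p_i}$ act irreducibly on $V_i$, by Lemma \ref{monodromy}, and trivially on $V_l$ for $l\ne i$. So the $G$-modules $\Hom(V_i,V_l)$, $i\ne l$, are irreducible. The eigenvalues of the $r_{p_k}$ show that they are pairwise non-isomorphic. The values of $\Theta=(\Theta_{li})$ on $X^\circ$ span a $G$-submodule of their sum, with non-zero projection to each summand. This submodule is therefore the whole sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Take $r=3$. Let $v_k$, $k\in\Z/d$, be a basis of $\C^d$. Give $v_0$ the colour $3$, and give $v_1,\dots,v_{d-1}$ the colours $1,2,1,2,\dots$. For $i\ne l$, let $c_{li}$ send $v_k$ to $v_{k+1}$ if these have the colours $i$ and $l$, and to zero otherwise. The $c_{li}$ are traceless, and $c_{mk}c_{li}=0$ unless $k=l$.

The colour $3$ occurs only once. So the products of the $c_{li}$ along the cycle which start or end at $v_0$ are the matrix units $v_0\mapsto v_k$ and $v_k\mapsto v_0$. Hence the non-empty products of the $c_{li}$ span $M_d(\C)$. Put
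\[
A=\sum_{i\ne l}\Theta_{li}\otimes c_{li}.
\]
By \eqref{relations} and Lemma \ref{holomorphic}, this is a traceless holomorphic system of rank $nd$. By \eqref{Theta}, it is injective on the tangent spaces of $X^\circ$.

By Lemma \ref{independent}, its values span $\sum M_n(\C)\otimes c_{li}$. The Lie algebra $\mathfrak l$ which they generate is stable under conjugation by $\GL_n\otimes1$. For the matrix units of $M_n(\C)$ we have
\begin{equation}\label{bracket}
[E_{11}\otimes c,\;E_{12}\otimes c']=E_{12}\otimes cc' .
\end{equation}
So $\mathfrak l$ contains $E_{12}\otimes M_d(\C)$, hence $\fsl_n\otimes M_d(\C)$. Modulo this subspace, $[E_{12}\otimes c,E_{21}\otimes c']\equiv\frac1n\otimes[c,c']$. Thus $\mathfrak l=\fsl_{nd}$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{notcurves}]
The image of $\pi_1(X')$ has finite index in $\pi_1(X)$, so the pull-back is still Zariski dense. Suppose that it lies in the category generated by $W_1,\dots,W_m$, each of which is solvable or pulled back from a curve. The Zariski closure $H$ of the monodromy of $\bigoplus W_k$ then maps onto the simple group $\PGL_N(\C)$.

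Let $H_k$ be the kernel of $H\to\GL(W_k)$. If every $H_k$ mapped onto $\PGL_N(\C)$, so would their iterated commutator, which lies in $\bigcap H_k=1$. So some $H_k$ has trivial image. Then $W_k$ is not solvable, and it is pulled back by a non-constant map to a curve. Our local system has finite monodromy on a general fibre of this map. The image of such a fibre in $X$ has positive dimension and meets $X^\circ$. This contradicts largeness.
\end{proof}

\section{The holomorphic forms on the surfaces}\label{forms}

From now on $n=2$, and the $2r$ points of $S$ are general. We view $U/S_2$ inside $\operatorname{Sym}^2\PP^1=\PP^2$. The diagonal is a conic $Q$, and the pairs containing a point $c$ form a tangent line $\ell_c$. Let $\bar X\to\PP^2$ be the normal finite cover extending $X^\circ$. By \eqref{moebius} it is unramified along $\ell_\infty$. It is ramified to order three along $Q$ and along the $\ell_c$, $c\in S$. We take for $X$ a $G$-equivariant resolution of $\bar X$.

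\begin{lem}\label{restriction}
Let $C\subset\PP^2$ be a curve, and let $\tilde C$ be the normalization of its preimage in $\bar X$. Then $H^1(X,\C)\to H^1(\tilde C,\C)$ is injective.
\end{lem}

\begin{proof}
The branch curve has only nodes and tacnodes. The local fundamental groups of its complement, modulo the cubes of the meridians, are $(\Z/3)^2$ and $\langle s,t\mid s^3=t^3=1,\ (st)^2=(ts)^2\rangle$. The second group is a central extension of $A_4$ with finite abelianization, so it is finite too.

A holomorphic $1$-form $\alpha$ on $X$ therefore has a primitive on a punctured neighbourhood of each point of $\bar X$. The primitive extends by normality, so $\alpha$ vanishes on all curves contracted by $\pi:X\to\PP^2$. If $\alpha$ vanishes on $\tilde C$ as well, then
\[
\deg C\int_Xi\alpha\wedge\bar\alpha\wedge\pi^*\omega_{\rm FS}=\int_{\pi^*C}i\alpha\wedge\bar\alpha=0,
\]
and so $\alpha=0$. The Hodge decomposition finishes the proof.
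\end{proof}

Let $G_i=T\times\langle\omega\rangle$ be the monodromy group of $V_i$. By Lemma \ref{monodromy}(2), the monodromy group of $\bigoplus V_i$ is $\prod G_i$. So $G$ is the quotient of $\prod G_i$ by the diagonal group of sixth roots of unity. The irreducible representations of $G_i$ are the $\chi\otimes S^kV_i$, with $k\le2$ and $\chi$ a character of order dividing three. On each of them, a reflection of order three has \emph{distinct} eigenvalues.

\begin{prop}\label{irregularity}
The entries of the $\Theta_{li}$ are a basis of $H^0(X,\Omega^1)$.
\end{prop}

\begin{proof}
Let $W=W_1\otimes\dots\otimes W_r$ be an irreducible representation of $G$ such that $H=(H^1(X,\C)\otimes W)^G$ is not zero. We show that $W=\Hom(V_i,V_l)$ for some $i\ne l$, and that $\dim H\le2$. This gives $b_1(X)\le8r(r-1)$, which suffices by Lemma \ref{independent}.

Let $C$ be $Q$ or one of the $\ell_c$, $c\in S$. The invariants in $W$ of the meridian of $C$ form a local system $W_C$ on an open part of $C$. We have $(H^1(\tilde C,\C)\otimes W)^G=H^1_{\rm par}(W_C)$, so Lemma \ref{restriction} gives
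\begin{equation}\label{injection}
H\hookrightarrow H^1_{\rm par}(W_C).
\end{equation}
By Lemma \ref{monodromy}(2), the $G$-cover extends over the space of all choices of $S$. Over a dense Zariski open part of this space, $X$ and the curves $\tilde C$ vary in smooth projective families. There \eqref{injection} is a morphism of local systems. We shall move one point of $S$ at a time. Removing finitely many values of the moving point does not affect irreducibility.

By \eqref{injection} for the lines, both $r_{p_i}$ and $r_{q_i}$ fix a non-zero vector of $W_i$. So every non-trivial $W_i$ has dimension $d_i=2$ or $3$. Let $W_1,\dots,W_m$ be the non-trivial factors.

\emph{The conic.} Loops in a punctured tubular neighbourhood of $Q$, away from the tacnodes, commute with $\sigma$. Hence they act diagonally on each $V_i$, and this remains true when $S$ moves. So $W_Q$ is a sum of local systems $M$ of rank one, compatibly with the motion of $S$.

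The local monodromy of $W_Q$ at a point $c$ of the $i$-th pair is $z_c$. It acts by a scalar on $V_i$ and by $\sigma^2$ on the other $V_l$. So $M$ is ramified at most at the first $m$ pairs, and \eqref{euler} gives, whenever $H^1_{\rm par}(M)\ne0$,
\begin{equation}\label{conicbound}
\dim H^1_{\rm par}(M)\le2m-2 .
\end{equation}
If $\omega\in G_i$ acts trivially on $W_i$, then $M$ has the same monodromy at $p_i$ and at $q_i$, by Lemma \ref{monodromy}(3).

\emph{A line.} Let $C=\ell_{p_1}$, with coordinate $t$, and let $q_1$ move. Then $W_C=L\otimes W'$, where $L\subset W_1$ is the line fixed by $r_{p_1}$ and $W'=W_2\otimes\dots\otimes W_m$. The local system $W'$ does not depend on $q_1$.

Moreover $W'$ is irreducible. Indeed, for $j\ne1$ the cross-ratio of $(p_1,t,p_j,q_j)$ identifies $C$ minus three points with $M_{0,4}$. By \eqref{moebius}, the projective monodromy of $V_j$ along $C$ has index at most two in $A_4$, so it is $A_4$. The conjugates of the loop around $p_j$ then generate a group which is irreducible on $W_j$ and trivial on the other factors.

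As $L$ has rank one, it is the product of $\mathcal K_{\lambda,q_1}$, a local system in $t$ alone, and a local system in $q_1$ alone. Here $\lambda$ is the eigenvalue of $r_{q_1}$ on $L$. Since $r_{p_1}r_{q_1}^{-1}=\omega$, we have $\lambda=1$ if and only if $\omega$ acts trivially on $W_1$. The same description holds for the other non-trivial factors, and with $p_i$ and $q_i$ interchanged.

\emph{Case 1: $\omega$ acts trivially on every $W_i$.} By \eqref{injection} for the lines, $H$ has scalar monodromy when any one point of the first $m$ pairs moves. Choose $M$ such that $H\to H^1_{\rm par}(M)$ is not zero. The number of ramification points of $M$ is at least three and is even. So $\dim H^1_{\rm par}(M)\ge2$. Move one of the ramification points. By Theorem \ref{MC}, $H^1_{\rm par}(M)$ is then irreducible, so it contains no non-zero local subsystem with scalar monodromy. This is a contradiction.

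\emph{Case 2: $\omega$ acts non-trivially on some $W_i$, say on $W_1$.} Then $m\ge2$, because the diagonal scalars act trivially on $W$. Let $C=\ell_{p_1}$ and move $q_1$. By Theorem \ref{MC}, $H^1_{\rm par}(W_C)$ is irreducible. So it equals $H$, and $H$ embeds into a single $H^1_{\rm par}(M)$.

Put $D=d_2\cdots d_m$. In \eqref{euler} for $W_C$, the point $q_1$ contributes $D$. Each of $p_j,q_j$ with $2\le j\le m$ contributes $D(1-1/d_j)$. At $p_1$ the monodromy is a scalar multiple of $\sigma^2$, which has distinct eigenvalues on $W_2$. So $p_1$ contributes at least $D(1-1/d_2)$. With \eqref{conicbound} we obtain
\[
2m-2\ \ge\ \dim H\ \ge\ D\Bigl(2\sum_{j=2}^m\bigl(1-\tfrac1{d_j}\bigr)-\tfrac1{d_2}\Bigr).
\]
For $m\ge3$ the right side is at least $2^{m-1}(m-\frac32)>2m-2$. For $m=2$ it is $2d_2-3$. Hence $m=2$, $d_2=2$ and $\dim H\le2$.

The action of the diagonal scalars now shows that $d_1=2$ and that $\omega$ is non-trivial on $W_2$ as well. So for $i=1,2$ the meridians $r_{p_i}$ and $r_{q_i}$ fix different lines of $W_i=\chi\otimes V_i$. By Lemma \ref{monodromy}(2), this leaves only $\chi=1$ and $\chi=\det^{-1}$, that is, $W_i=V_i$ or $W_i=V_i^*$. Since the diagonal $\omega$ acts trivially, $W$ is $V_1^*\otimes V_2$ or $V_1\otimes V_2^*$.
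\end{proof}

\begin{prop}\label{cup}
The kernel $K$ of the wedge product is spanned by the entries of the relations \eqref{relations}.
\end{prop}

\begin{proof}
By Proposition \ref{irregularity}, $\fp=\bigoplus\Hom(V_i,V_l)$, summed over the arrows $i\to l$ with $i\ne l$. Let $R_0\subset\Lambda^2\fp$ be the annihilator of the relations \eqref{relations}. Then $R\subset R_0$, and we have to prove equality. According to the pair of arrows involved, $R_0$ is the direct sum of the following irreducible $G$-modules, where $i,k,l,m$ are distinct:
\[
\begin{array}{l|l}
i\to l\ \text{twice}&S^2V_i^*\otimes\Lambda^2V_l,\quad\Lambda^2V_i^*\otimes S^2V_l\\
i\to l,\ l\to i&\fsl(V_i)\otimes\fsl(V_l)\\
i\to l,\ l\to m&V_i^*\otimes\fsl(V_l)\otimes V_m\\
i\to l,\ i\to m&S^2V_i^*\otimes V_l\otimes V_m,\quad\Lambda^2V_i^*\otimes V_l\otimes V_m\\
l\to i,\ m\to i&S^2V_i\otimes V_l^*\otimes V_m^*,\quad\Lambda^2V_i\otimes V_l^*\otimes V_m^*\\
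i\to l,\ k\to m&V_i^*\otimes V_l\otimes V_k^*\otimes V_m .
\end{array}
\]
We have $V_i\not\cong V_i^*$, and $\Lambda^2V_i$ has order three. So these modules are pairwise non-isomorphic, except that the last one occurs a second time for $i\to m$, $k\to l$.

Consider $\Theta(\partial_1)\wedge\Theta(\partial_2)\in R$ at a point of $X^\circ$. For two different arrows $i\to l$ and $i'\to l'$, its component is a combination, with non-zero coefficients, of
\[
e_{i,1}^*\otimes e_{l,1}\otimes e_{i',2}^*\otimes e_{l',2}\qquad\text{and}\qquad e_{i,2}^*\otimes e_{l,2}\otimes e_{i',1}^*\otimes e_{l',1}.
\]
For a repeated arrow, it is a non-zero multiple of $(e_{i,1}^*\otimes e_{l,1})\wedge(e_{i,2}^*\otimes e_{l,2})$. So the projection to each module of the list is non-zero. In the last line, the projections to the two isomorphic copies involve different basis tensors, hence are linearly independent. Therefore this one bivector generates $R_0$ as a $G$-module. As $R$ is $G$-stable, $R=R_0$.
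\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Proposition \ref{irregularity} gives $h^0(X,\Omega^1)=4r(r-1)$. By Proposition \ref{cup}, $\fh(X)$ has a presentation with rational coefficients. It is thus isomorphic to its complex conjugate, which gives the assertion about $\pi^U(X,x)$.

An irrational pencil would give a plane $\Pi\subset H^0(X,\Omega^1)$ with $\Lambda^2\Pi\subset K$. Such planes form a closed subvariety of the Grassmannian. Consider the torus which rescales each $\Theta_{li}$ and each basis vector of each $V_i$. It preserves $K$, by Proposition \ref{cup}. By Borel's fixed point theorem we may assume that it preserves $\Pi$.

The entries of the $\Theta_{li}$ are eigenvectors of this torus with distinct characters. So $\Pi$ is spanned by two entries. Their wedge product is then a coordinate function on $\Lambda^2\fp$ which vanishes on $R$. But the list above shows that no coordinate function vanishes on $R$, because no matrix entry vanishes identically on $\fsl_2$. Hence $X$ has no irrational pencil.

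(1) Let $\mathcal P$ be the path algebra of the quiver with one arrow $c_{li}:i\to l$ for each $i\ne l$. By \eqref{relations}, the form $\sum\Theta_{li}\otimes c_{li}$ defines a graded homomorphism $\fh(X)\to M_2(\C)\otimes\mathcal P$. Its image contains all $M_2(\C)\otimes c_{li}$.

Put $u=c_{12}c_{21}$, $v=c_{13}c_{31}$ and $B=E_{12}+E_{21}$. By \eqref{bracket}, and the same formula with the indices $1$ and $2$ interchanged, $B\otimes u$ and $B\otimes v$ are images of elements of degree two. Distinct words in $u$ and $v$ are distinct paths, and $B$ is invertible. So $B\otimes u$ and $B\otimes v$ generate a free associative algebra, hence a free Lie algebra. The same is then true of their preimages.

(2) For $r=2$ we have $\fp=\fg_1$, and $R$ is the kernel of the bracket $\Lambda^2\fg_1\to\fg_0$. The Lie algebra $\fn=\bigoplus_{k\ge1}\fg_{k\bmod2}\,\varepsilon^k$ is the positive part of the affine Kac--Moody algebra of type $A_3^{(1)}$, for the grading in which the simple roots $\alpha_0,\alpha_2$ have degree one and $\alpha_1,\alpha_3$ have degree zero. It is generated in degree one.

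By the theorem of Garland and Lepowsky \cite{gl}, the irreducible constituents of $H_2(\fn)$ lie in the degrees of the sums $\alpha_i+s_i\alpha_j$, with $i\in\{0,2\}$ and $j\ne i$. Since $\alpha_0$ and $\alpha_2$ are not adjacent, all these degrees equal two. So $\fn$ is presented by its quadratic relations, and $\fh(X)\cong\fn$.
\end{proof}

\begin{rem}
The construction needs $a_q>0$ and so stops at $n=4$. We do not know whether Theorem \ref{dense} holds in every dimension. Nor do we know whether some finite \'etale cover of the surfaces above has an irrational pencil. By Corollary \ref{notcurves}, such pencils could not account for the local systems of Theorem \ref{dense}.
\end{rem}

\end{document}
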